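# A short proof of Lusztig's classification of unipotent representations of simple $p$-adic groups

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $G$ be a simply connected almost simple complex group, $\theta$ a pinned automorphism of order $d$, and $Z=Z(G)^\theta$. Let $\mathfrak R$ be the set of $G$-classes of pairs $(f,\rho)$ with $f\in G\theta$ and $\rho\in\operatorname{Irr}\pi_0Z_G(f)$. For $\chi\in\operatorname{Irr}Z$, let $\mathfrak R_\chi$ be the subset where $Z$ acts on $\rho$ by $\chi$.

Fix a nonarchimedean local field with residue field $\mathbb F_q$. The inner forms $\mathbf G_\chi$ of the unramified adjoint group dual to $(G,\theta)$ are indexed by $\chi\in\operatorname{Irr}Z$.

**Main Theorem** (Lusztig [L02b, 10.11–10.12]). *The irreducible unipotent representations of $\mathbf G_\chi$ are parametrized by $\mathfrak R_\chi$.*

The index $u$ in [L02b] must be read up to equivalence of inner twists, which gives this statement.

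The unipotent representations are the simple modules of a known algebra $\mathcal H_\chi$, recalled in (D) below. In §3 we define Lusztig's geometric affine Hecke algebras $H_{\mathfrak j}$. Here $\mathfrak j=(J,\mathcal F)$, where $\mathcal F$ is a cuspidal local system for a subgroup $G_J\subset G$. Write $\chi_{\mathfrak j}$ for the character by which $Z$ acts on $\mathcal F$. The parametrization is the composite of the next two theorems.

**Theorem A.** *Let $v=e^{2\pi i\epsilon}$, where $\epsilon=0$ or $\epsilon\in\mathbb C\setminus\mathbb Q$. There is a bijection*
$$\bigsqcup_{\mathfrak j}\operatorname{Irr}H_{\mathfrak j}\longrightarrow\mathfrak R,\qquad M\mapsto(f,\rho),$$
*depending only on $\epsilon$, with the following properties.*

1. *$M\in\operatorname{Irr}H_{\mathfrak j}$ if and only if, after conjugation, $f_s\in p(A_{J,\mathbb C})$ (notation of §2) and $(f_u,\rho)$ has cuspidal support $(G_J,\mathcal F)$ in $Z_G(f_s)$. In particular $Z$ then acts on $\rho$ by $\chi_{\mathfrak j}$.*
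2. *Let $\zeta:\mathbb C^\times\to\mathbb R$ be any homomorphism with $\zeta(v)\ne0$. Then $M$ is $\zeta$-tempered if and only if $\zeta$ kills the eigenvalues of $f$ in all rational representations of $G\rtimes\langle\theta\rangle$.*
3. *$M$ is $\zeta$-square integrable if and only if $Z_G(f)$ contains no nontrivial torus.*

We use Lusztig's conventions. The module $M$ is *$\zeta$-tempered* if $\zeta(\lambda(t))/\zeta(v)\ge0$ for all weights $t$ of $M$ and all dominant characters $\lambda$. It is *$\zeta$-square integrable* if the inequality is strict for nontrivial $\lambda$.

**Theorem B.** *For $v=q^{1/2}$, we have $\mathcal H_\chi\cong\bigoplus_{\chi_{\mathfrak j}=\chi}H_{\mathfrak j}$.*

As in Lusztig's work, this isomorphism involves choices, such as a matching of isomorphic summands.

### Previous proofs

Lusztig treated $\theta=1$ and $v>0$ in [L95b], and the general case in [L02b, §10]. His proof of Theorem A modifies both reduction theorems of [L89] and chooses a complement to $\mathbb Q\log v$ in $\mathbb C$. It then removes that choice, and reaches general $\zeta$ by approximation. It also uses the classification of cuspidal local systems. Theorem B is read off from the long tables of both papers.

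The later treatments I know keep this architecture. Aubert–Moussaoui–Solleveld [AMS2] generalize Theorem A for positive parameters, using the two reductions. Solleveld [So] extends the Main Theorem to reductive groups, using Lusztig's matching. Antor–Okada [AO] reformulate the construction, starting from the supercuspidal correspondence and again using the reductions. Opdam [Op] characterizes the matching by Plancherel measures.

### What is new

The theorems are Lusztig's. The proof is simplified in three ways.

- The two reduction theorems are replaced by one equality of subrings, proved in full in §4. Its proof rests on a tiling of a Weyl chamber. The dual of that tiling gives parts 2 and 3 for all $\zeta$ at once.
- An orthogonal projection replaces the chosen complement. The bijection is then one set of orbits described in two ways, with no case analysis.
- Theorem B is proved for all $\theta$, including $\theta=1$, without Lusztig's tables. The classical families reduce to the parallelogram identity. The exceptional types reduce to one congruence and a short finite check.

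I do not claim a case-free proof of Theorem B.

The realization of Hecke algebras by rational functions comes from [L89]. Comparing completions through unit factors is familiar from quiver Hecke algebras [BK, De, We]. Lemma 3 is a geometric form of a construction in [L95b]. The substitution (7) is implicit in Lusztig's tables.

## 2. Quoted results

These are also the inputs of Lusztig's proof, except that he partly reproves the classical facts (A). No result of [L02b] is used.

### (A) Twisted conjugacy classes

See [St, 8.2], [OV, Ch. 4, §4] and [Re, §3].

Let $T$ be the $\theta$-fixed subtorus of the pinned torus. Put $A=X_*(T)\otimes\mathbb R$, and $p(x)=\exp(2\pi ix)\theta$ for $x\in A_{\mathbb C}$. Let $\Phi$ consist of the affine functions $\beta+z$ such that $\beta\ne0$ is a weight of $T$ in $\mathfrak g$ and $e^{2\pi iz}$ is an eigenvalue of $\theta$ on $\mathfrak g_\beta$.

Then $\Phi$ is an irreducible reduced affine root system, of Kac type $X^{(d)}$ if $G$ has type $X$. Its simple roots satisfy $\sum_{i\in I}n_i\alpha_i=1/d$, where the $n_i$ are Kac's marks. Its Weyl group $W^a$ satisfies $W^a/X_*(T)=N_G(T\theta)/T$, compatibly with $p$. The map $p$ identifies $A_{\mathbb C}/W^a$ with the semisimple classes in $G\theta$.

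The group $G_x=Z_G(p(x))$ is connected and reductive, with maximal torus $T$. Its roots are the linear parts $\vec\alpha$ of the elements of $\Phi_x=\{\alpha:\alpha(x)=0\}$. Its Weyl group is the stabilizer $W^a_x$.

A *flat* $F\subset A$ is a nonempty intersection of root hyperplanes, possibly $A$ itself. Write $\vec F$ for its direction, and put $G_F=G_x$ for a general point $x\in F$. The flats with $x\in F_{\mathbb C}$ correspond to the Levi subgroups $G_F\supset T$ of $G_x$. For $J\subsetneq I$, put $A_J=\{\alpha_j=0\text{ for }j\in J\}$ and $G_J=G_{A_J}$.

### (B) Cuspidal data

See [L84, 9.2] and [L88, §2].

Let $L$ be a Levi subgroup of a connected reductive group $S$. Let $\mathcal F$ be an irreducible cuspidal local system on the orbit of a nilpotent $e_L\in\mathfrak l$. Then $N_S(L)$ fixes the orbit and $\mathcal F$. The nonzero weights of $\mathfrak z=\operatorname{Lie}Z(L)$ on $\mathfrak s$ form a root system with Weyl group $N_S(L)/L$.

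For an indivisible root $\gamma$, let $c_\gamma-1$ be the largest size of a Jordan block of $\operatorname{ad}e_L$ on $\mathfrak s_\gamma+\mathfrak s_{2\gamma}$. The graded Hecke algebra $\mathbb H(S,L,\mathcal F)$, with parameter $\epsilon$, is the subalgebra of $\mathbb C(\mathfrak z)\rtimes(N_S(L)/L)$ generated by $\mathbb C[\mathfrak z]$ and the elements
$$t_\gamma+1=(1+s_\gamma)(1+c_\gamma\epsilon/\gamma),\qquad\gamma\text{ simple}.$$
Conjugate data, with any positive systems, give canonically isomorphic algebras.

### (C) Modules over graded Hecke algebras

See [L88, §8], [L95a, §8] and [L02a, 1.15, 1.21, 1.22]. This form of the bijection is [AMS1, Theorem 1].

For every $\epsilon$, the simple $\mathbb H(S,L,\mathcal F)$-modules correspond canonically to certain $S$-classes of pairs $(\xi,\rho)$, with $\xi\in\mathfrak s$ and $\rho\in\operatorname{Irr}\pi_0Z_S(\xi)$. The condition is that the cuspidal support of $(\xi_n,\rho)$ in $Z_S(\xi_s)$ be $S$-conjugate to $(L,\mathcal F)$. So each pair occurs for exactly one class of $(L,\mathcal F)$.

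- **(C1)** For each weight $\nu\in\mathfrak z$ of the module, $\nu+\epsilon h_L$ is conjugate to $\xi_s+\epsilon h$. Here $h_L\in\mathfrak l$ and $h\in Z_{\mathfrak s}(\xi_s)$ are neutral elements of $\mathfrak{sl}_2$-triples for $e_L$ and $\xi_n$.
- **(C2)** Suppose $\xi\in[\mathfrak s,\mathfrak s]$. Let $\tau:\mathbb C\to\mathbb R$ be additive with $\tau(\epsilon)=1$, and apply it to $\mathfrak z$ in rational coordinates. All $\tau\nu$ lie in the cone spanned by the positive coroots if and only if $\tau$ kills the eigenvalues of $\operatorname{ad}\xi$. They all lie in its relative interior if and only if $\xi$ is distinguished nilpotent.

### (D) Unipotent types

See [Mo] and [L95b, §1].

The group $\Omega=\operatorname{Irr}Z(G)$ acts on the affine Dynkin diagram $\mathbf I$ of $\mathbf G_\chi$. Frobenius acts by $u=\omega\theta$, where $\omega\in\Omega$ restricts to $\chi$.

Consider pairs $(\mathbf J,\mathbf E)$ modulo $\Omega^\theta$. Here $\mathbf J\subsetneq\mathbf I$ is $u$-stable, and $\mathbf E$ is a cuspidal unipotent representation of the corresponding finite reductive group. The irreducible unipotent representations of $\mathbf G_\chi$ correspond to the simple modules of
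$$\mathcal H_\chi=\bigoplus_{(\mathbf J,\mathbf E)}\mathcal H^a(\mathbf J,\mathbf E)\rtimes\operatorname{Stab}_{\Omega^\theta}(\mathbf J).$$

If $\mathbf I\setminus\mathbf J$ is one $u$-orbit, then $\mathcal H^a=\mathbb C$. Otherwise $\mathcal H^a$ is the Iwahori–Hecke algebra of an affine Coxeter group, with a generator for each orbit $i$. Its parameter $q^{\ell_i}$ is that of $\mathbf E$ for the finite groups $\mathbf J\subset\mathbf J\cup i$; we call $\ell_i$ the *exponent*.

With two generators the type is $\tilde A_1$. With more, writing $l$ for the number of positive roots, the Coxeter matrix is
$$m_{ij}=\frac{2\,(l(\mathbf J\cup i\cup j)-l(\mathbf J))}{l(\mathbf J\cup i)+l(\mathbf J\cup j)-2\,l(\mathbf J)}.\tag{1}$$

### (E) The lists of cuspidal objects

These are needed only from §6 on.

**Cuspidal local systems** [L84, §§10–15]. Those of $L$ are those of the simply connected cover of its derived group whose central character comes from $\pi_0Z(L)$. On a product they are exterior products.

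- $SL_t$ has one for each central character of order $t$, on the regular orbit.
- Put $t=1$ for $Sp_N$ and $SO_N$ ($N\ne2$). Put $t=2$ for *genuine* systems on $Spin_N$, meaning those that do not descend to $SO_N$. One exists exactly when $N=\lfloor\kappa^2/4t\rfloor$, where $\kappa\ge0$ is even for $SO_N$ and odd otherwise.
- This system is unique, except that there are two genuine ones for even $N>0$. For $N>0$ its largest Jordan block has size $\kappa-t$. The element $-1$ acts by $(-1)^{N/2}$ for $Sp_N$, and by $(-1)^{\kappa/4}$ for even $SO_N$.
- $G_2,F_4,E_8$ have one each. $E_6,E_7$ have one for each nontrivial central character.

**Cuspidal unipotent representations** [L78; Ca, Ch. 13]. Untwisted type $A$ has none. The other classical groups have exactly one in the following cases, and none otherwise:

- $U_n$, with $n=\lfloor\ell^2/8\rfloor$ and $\ell$ odd;
- $B_n$ and $C_n$, with $n=\lfloor\ell^2/4\rfloor$ and $\ell$ odd;
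- $D_n$, with $n=\ell^2/4$ and $\ell$ even, twisted exactly when $n$ is odd.

For $\ell>0$, adding a hyperbolic plane has exponent $\ell$.

The groups $G_2,F_4,E_6,E_7,E_8,{}^2E_6,{}^3D_4$ have respectively $4,7,2,2,13,3,2$. The inclusions ${}^2A_5\subset{}^2E_6$, $E_6\subset E_7$ and $E_7\subset E_8$ have exponents $9,9,15$. An orbit $i$ not adjacent to $\mathbf J$ has exponent $l(i)$.

## 3. Generic points and the algebras $H_{\mathfrak j}$

The hypothesis on $v$ says exactly that $\mathbb Q\cap\mathbb Q\epsilon=0$. Call $x\in A_{\mathbb C}$ *generic* if, for $\alpha\in\Phi$, the condition $\alpha(x)\in\mathbb Q\epsilon$ implies $\alpha(x)=0$. Put $U_x=\epsilon\,\mathbb Q\Phi_x^\vee$.

**Lemma 1.** *Every $y\in A_{\mathbb C}$ is uniquely $x+\nu$ with $x$ generic and $\nu\in U_x$. If $F$ is a flat and $y\in F_{\mathbb C}$, then $x\in F_{\mathbb C}$.*

*Proof.* Let $\Psi=\{\alpha:\alpha(y)\in\mathbb Q\epsilon\}$. Any such decomposition has $\Phi_x=\Psi$. So $\nu$ must be the unique vector in $\mathbb C\Psi^\vee$ with $\vec\alpha(\nu)=\alpha(y)$ for all $\alpha\in\Psi$.

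These equations are consistent. Indeed, a rational relation $\sum m_\alpha\vec\alpha=0$ gives $\sum m_\alpha\alpha(y)\in\mathbb Q\cap\mathbb Q\epsilon=0$. Their solution lies in $\epsilon\,\mathbb Q\Psi^\vee$, and then $x=y-\nu$ is generic with $\Phi_x=\Psi\supset\Phi_y$. ∎

Let $\mathfrak g_x^\flat$ be the set of $\xi\in[\mathfrak g_x,\mathfrak g_x]$ whose eigenvalues on $\mathfrak g_x$ lie in $\mathbb Q\epsilon$. It meets $\operatorname{Lie}T$ in $U_x$.

**Lemma 2.** *The formula $f=p(x)\exp(2\pi i\xi)$ gives a bijection*
$$\bigsqcup_{x\text{ generic, mod }W^a}\mathfrak g_x^\flat/G_x\longrightarrow G\theta/G,$$
*and $Z_G(f)=Z_{G_x}(\xi)$.*

*Proof.* Lemma 1 gives $A_{\mathbb C}/W^a=\bigsqcup_xU_x/W^a_x$. This is the bijection on semisimple classes. For $\nu\in U_x$ we have $G_{x+\nu}=Z_{G_x}(\nu)$, since both groups are connected and have the same root spaces. Now use Jordan decomposition and the exponential map on the nilpotent cone of this group. ∎

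A *cuspidal flat* is a pair $(F,\mathcal F)$, with $\mathcal F$ an irreducible cuspidal local system for $G_F$. By (A), $W^a$ acts on these pairs. The *walls* of $F$ are its subflats of codimension one.

**Lemma 3.** *Every cuspidal flat is $W^a$-conjugate to a unique pair $(A_J,\mathcal F)$. Its stabilizer acts on $F$ as the group $W^*$ generated by the reflections in the walls. Unless $F$ is a point, $W^*$ is an irreducible affine Weyl group whose mirrors are the walls.*

*Proof.* For a wall $E$, the group $G_F$ is a maximal Levi subgroup of $G_E$. By (B), some $w_E$ in the Weyl group of $G_E$ preserves $(F,\mathcal F)$ and reflects $F$ in $E$.

These reflections permute the walls. So they generate a reflection group with exactly these mirrors, which is transitive on the open facets of $F$. The facets are simplices, so the group is irreducible affine.

Every facet of $A$ is conjugate to a unique face of the fundamental alcove. Hence $F$ is conjugate to a unique $A_J$. Moreover, the stabilizer of a facet fixes it pointwise. So the stabilizer of $F$ is generated by the $w_E$ and the Weyl group of $G_F$, and all these elements fix $\mathcal F$. ∎

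### The algebra

Fix $\mathfrak j=(J,\mathcal F)$ and put $F=A_J$. If $F$ is a point, put $H_{\mathfrak j}=\mathbb C$; the arguments of §§4–5 then apply with empty root systems.

Otherwise take a special point of $W^*$ as origin of $F$. The walls are then $\{a=n\}$, where $n\in\mathbb Z$ and $a$ runs through a reduced root system $R$. We have $W^*=W\ltimes\Lambda$ with $\Lambda=\mathbb ZR^\vee$. Each function $a-n$ is a rational multiple of the restriction of an affine root.

For a wall $E=\{a=n\}$, let $\gamma$ be the indivisible root of $(G_E,G_F)$ that is a positive multiple of $a$. Define the *label* $k_E$ by
$$k_E/a=c_\gamma/\gamma.\tag{2}$$
Labels are $W^*$-invariant. So $k_E$ takes one value $k_a$ for even $n$ and one value $k'_a$ for odd $n$. These are equal unless $a(\Lambda)=2\mathbb Z$, which happens only for the long roots in type $\tilde C_m$, $m\ge1$. Choose the origin so that $k_a\ge k'_a$.

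Let $\mathcal T=F_{\mathbb C}/\Lambda$, a torus with coordinate ring $\mathcal O$. It carries the rational functions
$$\mathcal G_a=\frac{(e^{\pi i(a+k_a\epsilon)}-1)(e^{\pi i(a+k'_a\epsilon)}+1)}{e^{2\pi ia}-1}.$$
Fix a positive system $R^+$. Define $H_{\mathfrak j}\subset\mathbb C(\mathcal T)\rtimes W$ as the subalgebra generated by $\mathcal O$ and the elements
$$T_a+1=(1+s_a)\,\mathcal G_a,\qquad a\text{ simple}.$$

This is the standard realization [L89, §5] of an affine Hecke algebra $\bigoplus_w\mathcal OT_w$ in Bernstein's presentation. If $a(\Lambda)=\mathbb Z$, the root is $a$ and its parameter is $\lambda=k_a/2$. Otherwise the root is $a/2$ and its parameters are $\lambda,\lambda^*=(k_a\pm k'_a)/4$.

Let $\tilde n_i$, for $i\in I\setminus J$, be the marks of the untwisted affine diagram of $R$. On $F$, compare $\sum n_i\alpha_i=1/d$ with the relation $\sum\tilde n_ia_i=1$ among the simple affine roots of $W^*$. The wall $A_{J\cup i}$ then has label
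$$k_i=d\,n_ic_i/\tilde n_i.\tag{3}$$
Thus $H_{\mathfrak j}$ is the algebra defined in [L02b, 8.2].

## 4. Reduction in one step

Write $H=H_{\mathfrak j}$, and let $x\in F_{\mathbb C}$ be generic. Put
$$R_x=\{a\in R:a(x)\in\mathbb Z\},\qquad R_x^+=R_x\cap R^+,\qquad W_x=W(R_x).$$
Stabilizers in an affine Weyl group are generated by reflections. For a complex point, apply this to the real part and then to the imaginary part. So $W_x$ is the linear part of the stabilizer of $x$ in $W^*$.

Let $k(b)$ be the label of the wall $\{b=b(x)\}$. By (2), the algebra $\mathbb H_x=\mathbb H(G_x,G_F,\mathcal F)$ is generated by the polynomials on $\vec F_{\mathbb C}$ and the elements
$$t_b+1=(1+s_b)(1+k(b)\epsilon/b),\qquad b\text{ simple in }R_x^+.$$
Let $\operatorname{Irr}^\flat\mathbb H_x$ be the set of its simple modules with weights in $U_x$.

The set $D=\{w\in W:wR_x^+\subset R^+\}$ represents $W/W_x$. The closed dominant chambers of $R$ and $R_x$ are related by the tiling
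$$\mathcal C_x=\bigcup_{w\in D}w^{-1}\mathcal C.\tag{4}$$

**Proposition 4.** *There is a canonical bijection*
$$\operatorname{Irr}H\longleftrightarrow\bigsqcup_{x\in F_{\mathbb C}\text{ generic, mod }W^*}\operatorname{Irr}^\flat\mathbb H_x,\qquad M\leftrightarrow M_x.$$
*The weights of $M$ are the points $w(x+\nu)$, with $w\in D$ and $\nu$ a weight of $M_x$.*

*Proof.* The algebra $H$ is finite over its central subalgebra $\mathcal O^W$. So a simple module is finite-dimensional, and its weights lie in one $W$-orbit $\Sigma\subset\mathcal T$. The same holds for $\mathbb H_x$.

By Lemma 1, the orbits $\Sigma$ correspond to pairs consisting of a generic $x$ modulo $W^*$ and an orbit $W_x\nu\subset U_x\cap\vec F_{\mathbb C}$. The uniqueness in that lemma also gives
$$\Sigma=\bigsqcup_{w\in D}w(x+W_x\nu).$$

*A common ring.* Let $\hat{\mathcal O}$ be the product of the completed local rings of $\mathcal T$ at the points of $\Sigma$. Let $\hat{\mathcal K}$ be the product of their fraction fields. The completion $\hat H=\bigoplus\hat{\mathcal O}T_w$ is a subring of $\hat{\mathcal K}\rtimes W$, because the $T_w$ are triangular with respect to the basis $W$.

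Let $\mathbf e\in\hat{\mathcal O}$ be the idempotent of $x+W_x\nu$. The map $\mu\mapsto x+\mu$ from $\vec F_{\mathbb C}$ to $\mathcal T$ is a $W_x$-equivariant local analytic isomorphism. It identifies the completed polynomial ring at $W_x\nu$ with $\mathbf e\hat{\mathcal O}$. Hence it embeds the completion $\hat{\mathbb H}_x$ in $\mathbf e\hat{\mathcal K}\rtimes W_x$. We claim that
$$\hat H=\bigoplus_{w,w'\in D}w\,\hat{\mathbb H}_x\,w'^{-1}.\tag{5}$$
The right side is a matrix ring over $\hat{\mathbb H}_x$, with matrix units $w\mathbf ew'^{-1}$. It contains $\hat{\mathcal O}$.

*Units.* Let $b\in R$ and $\mu\in W_x\nu$, so that $b(\mu)\in\mathbb Q\epsilon$. A factor of the numerator or denominator of $\mathcal G_b$ can vanish at $x+\mu$ only if $b(x)\in\mathbb Z+\mathbb Q\epsilon$. Since $x$ is generic, this forces $b\in R_x$. If $b\in R_x$, the parity of $b(x)$ selects the only factor of the numerator that can vanish. As $(e^{\pi iz}-1)/z$ has no zero on $\mathbb Q\epsilon$, we obtain, up to units of $\mathbf e\hat{\mathcal O}$,
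$$\mathcal G_b\,\mathbf e\sim\begin{cases}\mathbf e,&b\notin R_x,\\(1+k(b)\epsilon/b)\,\mathbf e,&b\in R_x.\end{cases}$$
On the right, $b$ is a linear function of $\mu$.

*Generators.* The ring $\hat H$ is generated by $\hat{\mathcal O}$ and the elements
$$(T_a+1)\,w\mathbf ew^{-1}=w\,(1+s_b)\,\mathcal G_b\,\mathbf e\,w^{-1},$$
where $a$ is simple, $w\in D$ and $b=w^{-1}a$. There are two cases.

- If $b\notin R_x$, then $s_aw\in D$. The generator can be replaced by the matrix unit $(s_aw)\mathbf ew^{-1}$, which links two adjacent tiles of (4).
- If $b\in R_x$, then $b$ defines a wall of $\mathcal C_x$, so it is simple in $R_x^+$. The generator can be replaced by $w(t_b+1)w^{-1}$.

This proves the inclusion $\subset$ in (5). Since $\mathcal C_x$ is convex, any two tiles are joined by a gallery inside it. So the first case generates all matrix units. Every wall of $\mathcal C_x$ is a wall of some tile, so the second case then supplies every $t_b$. This proves (5).

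Now put $M_x=\mathbf eM$. Equation (5) gives the bijection and the decomposition $M=\bigoplus_{w\in D}(w\mathbf e)M_x$, hence the weights. Any other representative of $x$ is a $\Lambda$-translate of some $wx$ with $w\in D$, and $w\mathbf e$ identifies the two resulting modules. ∎

## 5. Proof of Theorem A

**The bijection.** Consider the $W^a$-orbits of triples $(x,F,\mathcal F)$, where $(F,\mathcal F)$ is a cuspidal flat and $x\in F_{\mathbb C}$ is generic. They have two descriptions.

- By Lemma 3, an orbit is a pair $\mathfrak j$ together with a generic $x\in A_{J,\mathbb C}$ modulo $W^*$.
- By (A), an orbit is a generic $x$ modulo $W^a$ together with a $G_x$-class of cuspidal data $(L,\mathcal F)$ in $G_x$.

The set $\mathfrak g_x^\flat$ contains $\epsilon h$ and $\epsilon h_L$, and is closed under sums and differences of commuting elements. So by (C1), a module lies in $\operatorname{Irr}^\flat$ exactly when its parameter $\xi$ lies in $\mathfrak g_x^\flat$. Proposition 4, (C) and Lemma 2 now give
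$$\bigsqcup_{\mathfrak j}\operatorname{Irr}H_{\mathfrak j}
=\bigsqcup_x\bigsqcup_{(L,\mathcal F)}\operatorname{Irr}^\flat\mathbb H(G_x,L,\mathcal F)
=\bigsqcup_x\{(\xi,\rho):\xi\in\mathfrak g_x^\flat\}/G_x
=\mathfrak R.$$

**Part 1.** Let $M\in\operatorname{Irr}H_{\mathfrak j}$. By (C) we may take $\xi_s\in U_x\cap\vec F_{\mathbb C}$, with $(\xi_n,\rho)$ of cuspidal support $(G_J,\mathcal F)$ in $Z_{G_x}(\xi_s)$. This group is $Z_G(f_s)$, and $f_s=p(x+\xi_s)$. Conversely, by (A) and the uniqueness of cuspidal support, the stated condition determines the $W^a$-orbit of $(A_J,\mathcal F)$. By Lemma 3 it determines $\mathfrak j$.

**Parts 2 and 3.** Put $\tau(z)=\zeta(e^{2\pi iz})/\zeta(v)$. Then $\tau(\mathbb Q)=0$ and $\tau(\epsilon)=1$. Applied in rational coordinates, $\tau$ maps $A_{\mathbb C}$ to $A$ and induces a $W$-equivariant map $\mathcal T\to\vec F$.

Let $C$ and $C_x$ be the cones spanned by the positive coroots of $R$ and $R_x$. By definition, $M$ is tempered when $\tau$ sends all its weights into $C$. It is square integrable when $\tau$ sends them into the interior of $C$. Taking dual cones in (4) gives
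$$C_x=\bigcap_{w\in D}w^{-1}C,$$
and the same holds for interiors in $\vec F$. So the two conditions say that $\tau x+\tau\nu$ lies in $C_x$, respectively in its interior, for every weight $\nu$ of $M_x$.

For $\alpha\in\Phi_x$ the number $\vec\alpha(x)$ is rational. Hence $\tau x$ is orthogonal to $\mathbb R\Phi_x^\vee$. This space contains $C_x$, $\tau\nu$ and $\tau\xi_s$. By (C2),
$$M\text{ is tempered}\iff\tau x=0\text{ and all }\tau\nu\in C_x\iff\tau x=\tau\xi_s=0\iff\tau(x+\xi_s)=0.$$
Up to roots of unity, the eigenvalues of $f$ are the values of weights of $T$ at $\exp(2\pi i(x+\xi_s))$. This proves part 2.

The cone $C_x$ has nonempty interior exactly when $G_x$ is semisimple, and then $\tau x=0$. So by (C2), $M$ is square integrable exactly when $G_x$ is semisimple and $\xi$ is distinguished nilpotent. This says that $Z_{G_x}(\xi)=Z_G(f)$ contains no nontrivial torus. ∎

## 6. Proof of Theorem B

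Write $\mathsf C_m(\ell,r,\ell')$ for the Iwahori–Hecke algebra of type $\tilde C_m$ with end exponents $\ell,\ell'$ and inner exponent $r$. Put $\mathsf C_0=\mathbb C$. Let $\mathsf C_m^+$ be the same algebra if $\ell\ne\ell'$, and its crossed product with the flip $\mathbb Z/2$ if $\ell=\ell'$.

The usual passage from Bernstein's presentation to that of Iwahori–Matsumoto [L89, §3] gives two rules.

- **(α)** If $k_a=k'_a$ for all $a$, then $H_{\mathfrak j}$ is the Hecke algebra of $W\ltimes P(R)$, where $P(R)$ is the weight lattice. Reflections in direction $a$ have exponent $k_a/2$. The Coxeter graph is the affine graph of $R^\vee$.
- **(β)** If $W^*$ has type $\tilde C_m$, with end labels $k,k'$ and inner label $k''$, then $H_{\mathfrak j}=\mathsf C_m\big(\tfrac{k+k'}4,\tfrac{k''}2,\tfrac{|k-k'|}4\big)$.

On the arithmetic side we use an elementary fact. Suppose a finite abelian group $\Gamma$ acts on an algebra $B$, and a subgroup $\Gamma_0$ acts trivially. Then $B\rtimes\Gamma$ is a sum of $|\Gamma_0|$ copies of $B\rtimes(\Gamma/\Gamma_0)$.

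For $d=1$ and $J=\emptyset$, all labels are $2$. Rule (α) then gives the Iwahori–Hecke algebra of the split group, which is the summand $\mathbf J=\emptyset$. We call this the *split Iwahori case*.

### 6.1. $SL_N$ with $d=1$

Let $\chi$ have order $t$, and write $N=tm$. We have $G_J=S(\prod GL_{t_j})$, and $\pi_0Z(G_J)$ is the quotient of $Z$ of order $\gcd(t_j)$. By (E), a cuspidal system with character $\chi$ exists exactly when all $t_j=t$, and it is then unique.

There are $t$ such subsets $J$ of the cyclic diagram, and all labels are $2t$. So we get $t$ copies of the $\tilde A_{m-1}$-algebra with exponent $t$, extended by $\mathbb Z/m$.

On the arithmetic side, $u$ is a rotation of order $t$, and $\mathbf J$ must be empty. We get the same $\tilde A_{m-1}$-algebra, extended by $\mathbb Z/N$. The two sides agree.

### 6.2. The other classical groups

Let $G=SL_N$ with $d=2$, or $Sp_N$, or $Spin_N$ with $d\le2$. Put $\delta=2$ in the first case and $\delta=1$ otherwise.

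**Geometric side.** In suitable coordinates, $\Phi$ consists of the functions $\delta^{-1}(\pm x_i\pm x_j+\mathbb Z)$ and of roots attached to two *ends*, $o=0$ and $o=\frac12$. An end of type B contributes $\delta^{-1}(\pm x_i+o+\mathbb Z)$. An end of type C contributes twice these functions. An end of type D, a fork, contributes nothing. The ends are:

- (B, C) or (D, C) for $SL_N$, according as $N$ is odd or even;
- (C, C) for $Sp_N$, and (B, D) for odd $Spin_N$;
- (D, D) or (B, B) for even $Spin_N$, according as $d=1$ or $2$.

The group $G_J$ is $X_0\times X_1\times\prod_{j=1}^mGL_{t_j}$, or its inverse image in $Spin_N$. Here $X_i$ is the orthogonal or symplectic group of the type of its end, on a space of dimension $N_i$.

For a non-genuine cuspidal system, all $t_j$ equal $t=1$. For a genuine one, all $t_j$ equal $t=2$. This follows from (E), because the centre of the double cover $\{(g,z):z^2=\det g\}$ of $GL_{t_j}$ has $\gcd(2,t_j)$ components. Hence
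$$N_i=\lfloor\kappa_i^2/4t\rfloor,\qquad N=2tm+N_0+N_1=2tm+\Big\lfloor\frac{\kappa_0^2+\kappa_1^2}{4t}\Big\rfloor.\tag{6}$$
We set aside $\kappa_0=\kappa_1=0$, which is a split Iwahori case.

Use one coordinate on $F$ for each factor $GL_t$. At a wall $x_i=x_j$, the group $GL_t^2$ grows to $GL_{2t}$. So $c=2t$ and $k=2\delta t$.

At an end with $N_i>0$, the root space is $\mathbb C^t\otimes\mathbb C^{N_i}$. Its largest Jordan block has size $t+(\kappa_i-t)-1$, so $c=\kappa_i$. Thus $c/\gamma=\delta\kappa_i/x_j$. This formula also holds for $\kappa_i=1$, where $c=2$ and $\gamma=2x_j/\delta$. For $\kappa_i=0$ there is no wall.

If both $\kappa_i$ are positive, then $a=2x_j$, the end labels are $2\delta\kappa_i$, and (β) applies. If one vanishes, then $a=x_j$ and (α) applies. In both cases, for $m\ge1$,
$$H_{\mathfrak j}=\mathsf C_m^+(\ell,\delta t,\ell'),\qquad\{\ell,\ell'\}=\Big\{\tfrac\delta2(\kappa_0+\kappa_1),\ \tfrac\delta2|\kappa_0-\kappa_1|\Big\}.\tag{7}$$
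By the parallelogram identity, (6) becomes
$$N=2tm+\Big\lfloor\frac{\ell^2+\ell'^2}{2t\delta^2}\Big\rfloor.\tag{8}$$
In each row below, (7) is a bijection from the indicated solutions of (6) to the indicated solutions of (8).

| Row | $G$ | $t$ | $\kappa_0,\kappa_1$ | $\ell,\ell'$ | $\mathbf J$ | Copies |
|---|---|---|---|---|---|---|
| 1 | $SL_N$ | 1 | even, odd | odd, odd | $U_n\times U_{n'}$ | 1 |
| 2 | $Sp_N$ | 1 | odd, odd | odd, even | $B_n\times D_{n'}$ | 2 |
| 3 | odd Spin | 1 | $2,0\bmod4$ | odd, odd | $C_n\times C_{n'}$ | 1 |
| 4 | even Spin | 1 | even, equal mod 4 | even, even | $D_n\times D_{n'}$ | 2 |
| 5 | odd Spin | 2 | odd, odd | odd, $2\bmod4$ | $U_n\times C_{n'}(q^2)$ | 2 |
| 6 | even Spin | 2 | odd, odd | odd, $0\bmod4$ | $U_n\times D_{n'}(q^2)$ | $4/d$ |

The last column counts the copies of (7) for a given unordered pair and each $\chi$ that occurs. It must be halved when $\kappa_0=\kappa_1$, that is, when $\ell\ell'=0$. The count arises as follows.

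- Two ends of the same type allow both orders of the $\kappa_i$.
- For $t=1$, the ordered pair determines $\mathfrak j$, unless $m=0$ and some $\kappa_i=0$. Then $J$ can omit either prong of that fork, and the two choices together give $\mathsf C_0^+=\mathbb C^2$.
- For $t=2$, each fork contributes a factor $2$. There are two local systems if $N_i>0$, and two choices of prong if $N_i=0$.
- In row 6 with $d=1$, the graph automorphism divides the total equally between the two genuine characters $\chi$.

**Arithmetic side.** The diagram $\mathbf I/u$ is also a chain with two ends. Untwisted type $A$ has no cuspidal unipotent representation. So $\mathbf J$ consists of one piece at each end, of the types in the table. Empty pieces are read as $U_0,U_1,B_0,C_0,D_0$ or twisted $D_1$, according to the end.

Let $m+1$ be the number of orbits outside $\mathbf J$. Counting nodes gives

- $N=n+n'+2m$ in row 1;
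- $\lfloor N/2\rfloor=n+n'+m$ in rows 2–4;
- $\lfloor N/2\rfloor=n+2n'+2m$ in rows 5–6.

Express $n,n'$ through the end exponents $\ell,\ell'$ by (E), remembering that exponents double over $\mathbb F_{q^2}$. Each of these equations becomes (8), with the listed parities. The inner exponent is $\delta t$.

Let $\Omega_0\subset\Omega^\theta$ be the subgroup preserving both ends of the chain. Its order is the entry in the last column. If $\ell\ell'\ne0$, it acts trivially on $\mathcal H^a=\mathsf C_m(\ell,\delta t,\ell')$. The other elements of $\Omega^\theta$ exist exactly when the two ends have the same type. They identify the two orders of $\ell,\ell'$, and supply the flip when $\ell=\ell'$. So we get $|\Omega_0|$ copies of (7).

If $\ell>\ell'=0$, then $\mathcal H^a$ has type $\tilde B_m$ and $\Omega_0$ exchanges its prongs. Adjoining this exchange gives $\mathsf C_m(\ell,\delta t,0)$, so there are $|\Omega_0|/2$ copies. For $m=0$, the group $\Omega_0$ instead exchanges two choices of $\mathbf J$, with the same result.

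**The inner forms agree.** In rows 3 and 5, and in row 1 with $N$ odd, there is nothing to check.

- *Row 1, $N$ even.* The form is quasi-split exactly when $n$ is even. We have $n\equiv((\kappa_0+\kappa_1)^2-1)/8\equiv\kappa_0/4+N_1/2\pmod2$. By (E), $\chi_{\mathfrak j}(-1)=(-1)^n$.
- *Row 2.* The form is split exactly when $n'$ is even. Since $n$ is even, $\chi_{\mathfrak j}(-1)=(-1)^{(N_0+N_1)/2}=(-1)^{n'}$.
- *Row 4.* Frobenius exchanges the prongs at the ends of odd rank. So $d=2$ exactly when $n+n'$ is odd, and $n+n'\equiv\kappa_0/2\equiv N_0\pmod2$. For $d=1$, the element $-1\in SO_N$ acts by $(-1)^{(\kappa_0+\kappa_1)/4}=(-1)^n$.
- *Row 6.* Here $u^2\ne1$ exactly when $n'$ is odd. An automorphism exchanging the forks lies in $\Omega$ exactly when its order is $4$ for $N/2$ odd, or $2$ for $N/2$ even. As $N/2\equiv n$, we have $d=1$ exactly when $n+n'$ is even. Finally $N_0=((\ell\pm\ell')^2-1)/8\equiv n+n'\pmod2$.

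This proves Theorem B for the classical groups.

### 6.3. Exceptional groups and triality

The characters of $\pi_0Z(G_J)$ form the group $(X^*(T)\cap\mathbb QJ)/\mathbb ZJ$. Write such a character as $\sum_i\eta_i\vec\alpha_i$, where $\eta\in(\mathbb Q/\mathbb Z)^I$ is supported in $J$. The only relation among the $\vec\alpha_i$ is $\sum n_i\vec\alpha_i=0$. So the characters restricting to $\chi$ on $Z$ are given by
$$\eta_i=\eta_i^\chi+s\,n_i,\qquad s\in\mathbb Q/\mathbb Z,\qquad\operatorname{supp}\eta\subset J.\tag{9}$$
Here $\eta^1=0$. For $\chi\ne1$, in Bourbaki's numbering, $\eta^\chi$ is $\pm\frac13(\alpha_1-\alpha_3+\alpha_5-\alpha_6)$ in $E_6$ and $\frac12(\alpha_2+\alpha_5+\alpha_7)$ in $E_7$. Since $J\ne I$, some $\eta_i$ vanishes, which leaves finitely many $s$.

By (E), the possible components of $J$ are the following. Each has one cuspidal system for each central character of the indicated order.

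| Component | $A_{t-1}$ | $B_4,D_8,G_2,F_4,E_8$ | $C_3,E_7$ | $E_6$ | $D_5$ |
|---|---|---|---|---|---|
| Order | $t$ | 1 | 2 | 3 | 4 |

On a component of type $A$ the character has full support. So for each $s$, either $J=\operatorname{supp}\eta$, or $J$ is the union of $\operatorname{supp}\eta$ with one listed component not of type $A$.

Reading (9) on the marked diagrams gives the next two tables. A prime means a fixed $\chi\ne1$. The twisted marks are $(1,2,3,2,1)$ for ${}^2E_6$ and $(1,2,1)$ for ${}^3D_4$, with the short roots first.

**One-dimensional summands.** Here $|I\setminus J|=1$. The last column gives the arithmetic count, which is the number of $\mathbf E$ times $|\operatorname{Stab}_{\Omega^\theta}\mathbf J|$. In each row it equals the number of pairs $(J,s)$.

| Type | $J$ (values of $s$) | $\mathbf J$: count |
|---|---|---|
| $G_2$ | $G_2\,(0)$; $A_1^2\,(\frac12)$; $A_2\,(\pm\frac13)$ | $G_2$: 4 |
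| $F_4$ | $F_4,B_4\,(0)$; $C_3A_1\,(\frac12)$; $A_2^2\,(\pm\frac13)$; $A_3A_1\,(\pm\frac14)$ | $F_4$: 7 |
| $E_6$ | $A_2^3\,(\pm\frac13)$ | $E_6$: 2 |
| $E_6'$ | $E_6\,(0,\pm\frac13)$; $A_5A_1\,(\frac12,\pm\frac16)$ | ${}^3D_4$: $2\cdot3$ |
| $E_7$ | $A_3^2A_1\,(\pm\frac14)$ | $E_7$: 2 |
| $E_7'$ | $E_7\,(0,\frac12)$; $A_5A_2\,(\pm\frac13,\pm\frac16)$ | ${}^2E_6$: $3\cdot2$ |
| $E_8$ | $E_8,D_8\,(0)$; $E_7A_1\,(\frac12)$; $E_6A_2\,(\pm\frac13)$; $D_5A_3\,(\pm\frac14)$; $A_4^2\,(\pm\frac15,\pm\frac25)$; $A_5A_2A_1\,(\pm\frac16)$ | $E_8$: 13 |
| ${}^2E_6$ | $F_4\,(0)$; $A_2^2\,(\pm\frac13)$ | ${}^2E_6$: 3 |
| ${}^3D_4$ | $G_2\,(0)$; $A_1^2\,(\frac12)$ | ${}^3D_4$: 2 |

**The other summands.** Here always $J=\operatorname{supp}\eta$. We omit the split Iwahori case.

The type of $W^*$ is given by (1), with $J$ in place of $\mathbf J$. To see this, distribute the root hyperplanes containing $A_{J\cup i\cup j}$ but not $A_J$ among the $m_{ij}$ walls through that flat.

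Adding a node $i$ to $J$ produces one of the inclusions
$$A_{t-1}^2\subset A_{2t-1},\qquad A_1\subset C_2,\qquad A_1^2\subset B_3,\qquad A_3A_1\subset D_5.$$
By §6.2, $c_i$ is respectively $2t,3,5,7$. Formula (3) gives the labels, and (α) or (β) gives the algebra. In the table, $W^*$ is shown with its labels and the algebra with its exponents.

| Type | $J$ ($s$) | $n_i$ | $c_i$ | $W^*$ | Algebra | $\mathbf J$ |
|---|---|---|---|---|---|---|
| $F_4$ | $A_1^2\,(\frac12)$ | 2,4,2 | 4,3,2 | $\tilde C_2(8,6,4)$ | $\mathsf C_2(3,3,1)$ | $B_2$ |
| $E_6$ | $A_1^4\,(\frac12)$ | 2,2,2 | 4,4,4 | $\tilde A_2(8,8,8)$ | $\tilde A_2(4,4,4)\rtimes\mathbb Z/3$ | $D_4$ |
| $E_6'$ | $A_2^2\,(0,\pm\frac13)$ | 1,2,3 | 2,2,6 | $\tilde G_2(2,2,6)$ | $\tilde G_2(3,3,1)$ | $\emptyset$ (3) |
| $E_7$ | $A_1^4\,(\frac12)$ | 2,2,4,2 | 4,4,4,2 | $\tilde B_3(8,8,8,2)$ | $\mathsf C_3^+(1,4,1)$ | $D_4$ |
| $E_7$ | $A_2^3\,(\pm\frac13)$ | 3,3 | 6,6 | $\tilde A_1(18,18)$ | $\tilde A_1(9,9)\rtimes\mathbb Z/2$ | $E_6$ (2) |
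| $E_7'$ | $A_1^3\,(0,\frac12)$ | 1,2,3,4,2 | 2,2,2,4,4 | $\tilde F_4(2,2,2,4,4)$ | $\tilde F_4(2,2,2,1,1)$ | $\emptyset$ (2) |
| $E_7'$ | $A_3^2\,(\pm\frac14)$ | 4,2 | 8,2 | $\tilde A_1(32,4)$ | $\tilde A_1(9,7)$ | ${}^2A_5$ (2) |
| $E_8$ | $A_1^4\,(\frac12)$ | 2,4,6,4,2 | 4,4,4,2,2 | $\tilde F_4(8,8,8,2,2)$ | $\tilde F_4(1,1,1,4,4)$ | $D_4$ |
| $E_8$ | $A_2^3\,(\pm\frac13)$ | 3,6,3 | 6,6,2 | $\tilde G_2(18,18,2)$ | $\tilde G_2(1,1,9)$ | $E_6$ (2) |
| $E_8$ | $A_3^2A_1\,(\pm\frac14)$ | 4,4 | 8,7 | $\tilde A_1(32,28)$ | $\tilde A_1(15,1)$ | $E_7$ (2) |
| ${}^2E_6$ | $\emptyset\,(0)$ | 1,2,3,2,1 | all 2 | $\tilde F_4(4,4,4,2,2)$ | $\tilde F_4(1,1,1,2,2)$ | $\emptyset$ |
| ${}^2E_6$ | $A_1^3\,(\frac12)$ | 2,2 | 4,5 | $\tilde A_1(16,20)$ | $\tilde A_1(9,1)$ | ${}^2A_5$ |
| ${}^3D_4$ | $\emptyset\,(0)$ | 1,2,1 | all 2 | $\tilde G_2(6,6,2)$ | $\tilde G_2(1,1,3)$ | $\emptyset$ |

The last columns of the two tables contain, up to $\Omega^\theta$, all the $u$-stable $\mathbf J$ allowed by (E), apart from the split Iwahori case. For each $\mathbf J$ in the second table, (1) and the exponents in (E) give the displayed algebra.

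The number in parentheses is its multiplicity in $\mathcal H_\chi$. In the primed rows it comes from the trivial action of $\Omega$, and in the other rows from the two choices of $\mathbf E$. It always equals the number of values of $s$.

This proves Theorem B. Together with (D) and Theorem A, it proves the Main Theorem. ∎

## 7. A remark on the sources of (C)

Lusztig notes in [L02b, 5.5] that one fact was used without proof in his earlier papers on graded Hecke algebras, and he proves it in the appendix there. Our argument does not invoke it directly. To remove any indirect dependence on [L02b], here is a short proof.

*In the setting of (B), let $\nu,\nu'\in\mathfrak z$ and $z\in\mathbb C$. If $\nu+zh_L$ and $\nu'+zh_L$ are $S$-conjugate, then $\nu$ and $\nu'$ are $N_S(L)$-conjugate.*

*Proof.* We may assume that $S$ is simply connected and almost simple, and that $L$ is neither $S$ nor a torus. By (E), either $S$ is classical, or $(S,L)$ has type $(E_6,A_2^2)$ or $(E_7,A_1^3)$. Let $V$ be the natural representation, or the one of dimension $27$ or $56$.

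The nonzero $\mathfrak z$-weights of $V$ form one $N_S(L)$-orbit $O$. It consists of the $x_i$, of the $\pm x_i$, or of the short roots of $G_2$ or $F_4$. In each case the power sums $\sum_{\mu\in O}\mu^j$ generate the invariants of the Weyl group.

Since $N_S(L)$ fixes the $L$-class of $h_L$, we have
$$\operatorname{tr}_Ve^{s(\nu+zh_L)}=g_0(s)+g_1(s)\sum_{\mu\in O}e^{s\mu(\nu)},$$
where $g_0,g_1$ are independent of $\nu$ and $g_1(0)\ne0$. So the conjugacy class of $\nu+zh_L$ determines all the power sums at $\nu$, and hence the orbit of $\nu$. ∎
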